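\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tto}{\rightrightarrows}

\begin{document}

\title{Stability of Lie groupoid morphisms via balanced lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C\'ardenas's theorem that a morphism from a proper Lie groupoid to a transitive one has only trivial deformations. The trivializing gauge maps are read off from curves in a principal bundle which are horizontal on average, and no deformation cohomology is needed. Additionally, we shorten the proof of the Moser-type criterion for triviality, and we show that for a proper domain and an arbitrary codomain triviality depends only on the base maps.
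\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question in deformation theory is whether a given structure is \emph{stable}, in the sense that every smooth family through it is constant up to isomorphism. Compactness often forces a positive answer. This happens for actions of compact groups on compact manifolds \cite{PS}, for homomorphisms defined on a compact Lie group \cite{CS} (see also \cite[Theorem 1.17]{Par}), and for compact Lie groupoids \cite{CMS}. For morphisms of Lie groupoids the question was studied by C\'ardenas \cite{Car}. He calls a deformation \emph{trivial} when it comes from a smooth family of natural isomorphisms, and his main stability result is the following.

\begin{theorem}[{\cite[Theorems 1.1 and 10.1]{Car}}]\label{intro:stability}
A morphism $\calH\to\calG$ with transitive codomain has only trivial deformations, provided that $\calH$ is proper or that the isotropy of $\calG$ is trivial.
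\end{theorem}

The proof in \cite{Car}, which is the only one we know of, is cohomological. The velocity of the deformation is a cocycle in a deformation complex. An exact sequence for the cohomology of VB-groupoids places its class in the cohomology with isotropy coefficients, which vanishes for proper groupoids. A Moser-type theorem, proved with two vector fields on two fibered products, then turns a primitive of the cocycle into a trivialization.

In Section \ref{sec:stability} we replace all of these steps by one definition and two identities. A source fiber of $\calG$ is a principal bundle, on which we choose any connection form $\theta$. Let $\Phi_\e$ be the deformation and $\phi_\e$ its base maps. We call a lift $p_\e$ of the curve $\e\mapsto\phi_\e(x)$ \emph{balanced} if its translates by the arrows of $\calH$ are horizontal on average:
\[
\int_{s^{-1}(x)}\theta\Big(\frac{d}{d\e}\big(\Phi_\e(k)\,p_\e\big)\Big)\,d\mu_x(k)=0 .
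\]
Because $\mu_x$ has mass one, balanced lifts exist and are unique up to a constant factor. Because the measures $\mu_x$ are invariant, $\calH$ permutes the balanced lifts. Hence $\tau_\e(x)=p_\e p_0^{-1}$ trivializes the deformation, on its whole interval of definition. The only prerequisites are textbook facts on principal bundles and the measures $\mu_x$, whose short construction we include in Section \ref{sec:background}.

The ingredients are classical. Averaging an infinitesimal datum and then integrating it is the method of Palais and Stewart \cite{PS}, and it also underlies \cite{CS}, \cite{CMS} and \cite{Car}. Our model is the covering homotopy theorem for bundles with a compact symmetry group \cite{Bie}, \cite{Las}, or rather its familiar proof by parallel transport along an averaged connection. That proof cannot be copied literally: an arrow of $\calH$ does not act on vectors tangent to the base of $\calH$, and principal bundles over groupoids need not admit connections \cite{LTX}. However, an arrow does act on lifts, so one can still average in the direction of $\e$, and nothing more is needed.

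In Section \ref{sec:triviality} we turn to arbitrary codomains. Although our proof of Theorem \ref{intro:stability} bypasses the Moser-type theorem, the principle that $\calH$ permutes distinguished lifts gives a shorter proof of that result too.

\begin{theorem}[{\cite[Theorems 1.3 and 8.5]{Car}}]\label{intro:moser}
For arbitrary $\calH$ and $\calG$, the trivial deformations are precisely those with smoothly exact velocity.
\end{theorem}

In the same section we determine what can replace transitivity in Theorem \ref{intro:stability}.

\begin{theorem}\label{intro:base}
If $\calH$ is proper, a deformation is trivial if and only if the velocity of its base maps lifts smoothly through the anchor of the Lie algebroid of $\calG$.
\end{theorem}

\section{Background: Deformations, Principal Bundles and Haar Systems}\label{sec:background}

Here we fix notation and state everything that Section \ref{sec:stability} uses. Throughout, $\calH\tto N$ and $\calG\tto M$ are Lie groupoids, with source $s$ and target $t$, and $gg'$ is defined when $s(g)=t(g')$. As in \cite{MM}, bases and source fibers are Hausdorff and second countable, while manifolds of arrows may be non-Hausdorff. The groupoid $\calH$ is \textbf{proper} if it is Hausdorff and $(t,s):\calH\to N\times N$ is a proper map, and $\calG$ is \textbf{transitive} if it has a single orbit. We denote by $I$ an open interval containing $0$, and by a dot the derivative in $\e\in I$.

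\subsubsection*{\textbf{Gauge maps and deformations}}

\begin{definition}[\cite{Car}]
A \textbf{deformation} of $\Phi_0$ is a family of morphisms $\Phi_\e:\calH\to\calG$, $\e\in I$, with $\Phi_\e(h)$ smooth in $(h,\e)$. We write $\phi_\e:N\to M$ for the base maps. The deformation is \textbf{trivial on $I$} if there are arrows $\tau_\e(x):\phi_0(x)\to\phi_\e(x)$ of $\calG$, smooth in $(x,\e)\in N\times I$, such that $\tau_0(x)=1_{\phi_0(x)}$ and
\begin{equation}\label{eq:trivial}
\Phi_\e(h)=\tau_\e(y)\,\Phi_0(h)\,\tau_\e(x)^{-1}\qquad\text{for all } h:x\to y \text{ in }\calH .
\end{equation}
The maps $\tau_\e:N\to\calG$ are called \textbf{gauge maps}.
\end{definition}

In \cite{Car} a deformation is called trivial if this holds after shrinking $I$. We never need to shrink it, so the statements below contain those of the introduction.

\subsubsection*{\textbf{Principal bundles}}

Let $\calG$ be transitive. Fix $m\in M$, put $P=s^{-1}(m)$, and let $G$ be the isotropy group at $m$, with Lie algebra $\frakg$. Then $t:P\to M$ is a principal $G$-bundle under right multiplication \cite[Section 5.1]{MM}. We use three facts, valid for every principal bundle \cite[Chapter II, Sections 1--3]{KN}.
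\begin{itemize}
\item[(P1)] There is a connection form $\theta\in\Omega^1(P,\frakg)$. For curves $p$ in $P$ and $c$ in $G$ it satisfies
\[
\theta\Big(\frac{d}{d\e}(pc)\Big)=\Ad_{c^{-1}}\big(\theta(\dot p)+\dot c\,c^{-1}\big).
\]
\item[(P2)] A smooth curve $I\to M$ has a unique horizontal lift $I\to P$ with any prescribed initial point over its value at $0$.
\item[(P3)] For smooth $a:I\to\frakg$, the equation $\dot c\,c^{-1}=a$, $c_0=1$, has a unique solution $c:I\to G$.
\end{itemize}
The curves in (P2) and (P3) solve ordinary differential equations, so they depend smoothly on any parameters on which the data depend smoothly.

\subsubsection*{\textbf{Haar systems}}

The next lemma is standard; see \cite{Tu} and \cite[Section 2.1]{Cra}. We prove it for completeness.

\begin{lemma}\label{lem:haar}
If $\calH$ is proper, there are compactly supported probability measures $\mu_x$ on the fibers $s^{-1}(x)$, $x\in N$, such that:
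\begin{itemize}
\item[(H1)] for $h:x\to y$, the translation $k\mapsto kh$ carries $\mu_y$ to $\mu_x$;
\item[(H2)] if $U\subset N$ and $J\subset\Rr$ are open and $f$ is smooth on $s^{-1}(U)\times J$, then $\int f(k,\e)\,d\mu_x(k)$ is smooth in $(x,\e)\in U\times J$.
\end{itemize}
\end{lemma}

\begin{proof}
Right-translating a positive density on the vector bundle $\ker(ds)|_N$ gives a smooth family of positive densities $\lambda_x$ on the source fibers which satisfies (H1). Choose nonnegative $u_1,u_2,\ldots\in C^\infty_c(N)$ with no common zero. The map $s$ is proper on the support of $u_n\circ t$, so the measures $(u_n\circ t)\lambda_x$ are compactly supported and satisfy (H1) and (H2). In particular their masses $v_n(x)$ are smooth and constant on orbits, and $v_n(x)>0$ whenever $u_n(x)>0$.

Take a smooth $\chi:\Rr\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and put
\[
w_n=\chi\big(n(v_1+\cdots+v_{n-1})\big),\qquad
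\nu_x=\sum_{n\geq1}w_n(x)\,(u_n\circ t)\,\lambda_x .
\]
Near any point some $v_j$ has a positive lower bound, so the sum is locally finite in $x$. The $w_n$ are smooth and constant on orbits, so $\nu_x$ satisfies (H1) and (H2). It is nonzero, since $w_n(x)=1$ for the first $n$ with $v_n(x)>0$. Let $\mu_x$ be $\nu_x$ divided by its mass.
\end{proof}

\section{Balanced lifts and stability}\label{sec:stability}

We now prove Theorem \ref{intro:stability}, in the following form.

\begin{theorem}\label{thm:stability}
Let $\Phi_\e:\calH\to\calG$, $\e\in I$, be a deformation with $\calG$ transitive. If $\calH$ is proper, or if $\calG$ has trivial isotropy, then $\Phi_\e$ is trivial on $I$.
\end{theorem}

\begin{proof}
A \textbf{lift at} $x\in N$ is a smooth curve $p:I\to P$ with $t(p_\e)=\phi_\e(x)$. One lift $q$ exists by (P2), and the others are the curves $qc$ with $c:I\to G$ smooth. An arrow $h:x\to y$ of $\calH$ sends a lift $p$ at $x$ to the lift
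\[
(h\star p)_\e=\Phi_\e(h)\,p_\e
\]
at $y$. We have $h\star(pc)=(h\star p)c$ by associativity, and $k\star(h\star p)=(kh)\star p$ because each $\Phi_\e$ is a morphism.

Suppose that $\calH$ is proper. For a lift $p$ at $x$ define the smooth curve
\[
\Theta_x(p)=\int_{s^{-1}(x)}\theta\Big(\frac{d}{d\e}(k\star p)\Big)\,d\mu_x(k)\ :\ I\longrightarrow\frakg ,
\]
and call $p$ \textbf{balanced} if $\Theta_x(p)=0$. Integrating (P1) against the probability measure $\mu_x$ gives the first of the following identities, and (H1) gives the second:
\begin{align}
\Theta_x(pc)&=\Ad_{c^{-1}}\big(\Theta_x(p)+\dot c\,c^{-1}\big),\label{eq:right}\\
\Theta_y(h\star p)&=\Theta_x(p).\label{eq:left}
\end{align}

By \eqref{eq:right}, the lift $qc$ is balanced exactly when
\begin{equation}\label{eq:ode}
\dot c\,c^{-1}=-\Theta_x(q).
\end{equation}
Thus balanced lifts exist, by (P3). If $q$ and $qc$ are both balanced, then \eqref{eq:ode} says that $c$ is constant. Hence the arrow
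\[
\tau_\e(x):=p_\e\,p_0^{-1}\ :\ \phi_0(x)\longrightarrow\phi_\e(x)
\]
is the same for all balanced lifts $p$ at $x$, and $\tau_0(x)$ is a unit. For $h:x\to y$ the lift $h\star p$ is balanced by \eqref{eq:left}, so it computes $\tau_\e(y)$:
\[
\tau_\e(y)=\Phi_\e(h)\,p_\e\,p_0^{-1}\,\Phi_0(h)^{-1}=\Phi_\e(h)\,\tau_\e(x)\,\Phi_0(h)^{-1}.
\]
This is \eqref{eq:trivial}.

To see that $\tau$ is smooth, let $x$ vary in a small open set and choose $q^x_0\in P$ over $\phi_0(x)$ smoothly in $x$. The horizontal lift $q^x$ starting there is smooth in $(x,\e)$. So is $\Theta_x(q^x)$, by (H2), and therefore so is the solution $c^x$ of \eqref{eq:ode} with $c^x_0=1$. Thus $\tau_\e(x)=q^x_\e c^x_\e(q^x_0)^{-1}$ is smooth.

Finally, if $G$ is trivial then $t:P\to M$ is a diffeomorphism. There is then exactly one lift at each $x$, it is smooth in $x$, and the same formula for $\tau$ works for every $\calH$.
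\end{proof}

\begin{remark}
If $\calH$ is a compact Lie group and $\calG=G$, then $\theta$ is the Maurer--Cartan form and we may take $q=1$. Equation \eqref{eq:ode} becomes
\[
\dot\tau_\e\tau_\e^{-1}=-\int_{\calH}\Phi_\e(k)^{-1}\dot\Phi_\e(k)\,dk ,
\]
whose right-hand side is, up to conventions, the averaged cocycle used in \cite{CS}.
\end{remark}

\section{Triviality for arbitrary codomains}\label{sec:triviality}

In this section $\calG$ is any Lie groupoid, $A=\ker(ds)|_M$ is its Lie algebroid and $\rho=dt|_A$ is the anchor. We compute in the tangent groupoid $T\calG\tto TM$, whose structure maps are the differentials of those of $\calG$. In it, the velocity of a product of curves is the product of their velocities, and the zero vectors satisfy $0_g\cdot0_{g'}=0_{gg'}$. A \textbf{section along $\phi$} is a family $\alpha_\e(x)\in A_{\phi_\e(x)}$ which is smooth in $(x,\e)\in N\times I$.

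\begin{definition}
The velocity $X_\e(h)=\dot\Phi_\e(h)$ of a deformation is \textbf{smoothly exact} if there is a section $\alpha$ along $\phi$ such that
\begin{equation}\label{eq:exact}
X_\e(h)=\alpha_\e(y)\cdot0_{\Phi_\e(h)}\cdot\alpha_\e(x)^{-1}\qquad\text{for all } h:x\to y \text{ and } \e\in I.
\end{equation}
\end{definition}

This is the condition $X_\e=\delta_{\Phi_\e}\alpha_\e$ of \cite{Car}. Indeed, the differential of multiplication is linear, so the right-hand side of \eqref{eq:exact} is the sum of the right translate of $\alpha_\e(y)$ and the left translate of $\alpha_\e(x)^{-1}$ by $\Phi_\e(h)$. That sum is the definition of $\delta_{\Phi_\e}\alpha_\e(h)$.

\begin{theorem}\label{thm:moser}
A deformation $\Phi_\e$ is trivial on $I$ if and only if $X_\e$ is smoothly exact.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:trivial} holds. The curve $\e\mapsto\tau_\e(x)$ stays in one source fiber, so $\dot\tau_\e(x)=\alpha_\e(x)\cdot0_{\tau_\e(x)}$ for a section $\alpha$ along $\phi$. Differentiating \eqref{eq:trivial} then gives \eqref{eq:exact}.

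Conversely, assume \eqref{eq:exact}. Applying $dt$ gives $\rho(\alpha_\e)=\dot\phi_\e$. Hence $(\alpha_\e(x)\cdot0_g,\,0,\,\partial_\e)$ is a vector field on the manifold $\{(g,x,\e):t(g)=\phi_\e(x)\}$. Its integral curves correspond to the solutions of
\[
t(g_\e)=\phi_\e(x),\qquad \dot g_\e=\alpha_\e(x)\cdot0_{g_\e},
\]
which we call \textbf{$x$-paths}. They stay in source fibers, which are Hausdorff, so they are determined by their initial conditions and depend smoothly on these and on $x$.

The right translate of an $x$-path by a fixed arrow is an $x$-path. Therefore, if one $x$-path is defined on an open interval $J$, every $x$-path defined at some time in $J$ extends over $J$. Such intervals cover $I$ by local existence, so all $x$-paths extend to $I$.

Let $\tau_\e(x)$ be the $x$-path with $\tau_0(x)=1_{\phi_0(x)}$. For $h:x\to y$, equation \eqref{eq:exact} gives
\[
\frac{d}{d\e}\big(\Phi_\e(h)\tau_\e(x)\big)=X_\e(h)\cdot\alpha_\e(x)\cdot0_{\tau_\e(x)}=\alpha_\e(y)\cdot0_{\Phi_\e(h)\tau_\e(x)} .
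\]
So $\Phi_\e(h)\tau_\e(x)$ is the $y$-path starting at $\Phi_0(h)$, that is, $\tau_\e(y)\Phi_0(h)$. This proves \eqref{eq:trivial}.
\end{proof}

\begin{remark}
The gauge maps in this proof are those of \cite{Car}, and their construction is the usual integration of algebroid paths \cite{CF}. The saving is in the last paragraph. Comparing $\Phi_\e(h)\tau_\e(x)$ with $\tau_\e(y)\Phi_0(h)$ reuses the equation that defines $\tau$. The restriction to orbits, the second fibered product and the second vector field of \cite{Car} are then unnecessary.
\end{remark}

For a proper domain, averaging produces $\alpha$ from any lift of $\dot\phi_\e$. This gives Theorem \ref{intro:base}.

\begin{theorem}\label{thm:base}
Let $\calH$ be proper. A deformation $\Phi_\e$ is trivial on $I$ if and only if $\dot\phi_\e=\rho(\beta_\e)$ for some section $\beta$ along $\phi$.
\end{theorem}

\begin{proof}
Necessity was seen in the previous proof. For sufficiency, fix $\e$ and drop it from the notation. Consider the affine spaces $E_x=\{a\in A_{\phi(x)}:\rho(a)=\dot\phi(x)\}$, which contain $\beta(x)$. For $h:x\to y$, the vector $X(h)$ is an arrow of $T\calG$ from $\dot\phi(x)$ to $\dot\phi(y)$, so
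\[
h\ast a=X(h)\cdot a\cdot0_{\Phi(h)}^{-1}
\]
defines a map $E_x\to E_y$. It is affine because the differential of multiplication is linear. Differentiating the morphism condition gives $X(kh)=X(k)\cdot X(h)$, so $k\ast(h\ast a)=(kh)\ast a$. Put
\[
\alpha(x)=\int_{s^{-1}(x)}k^{-1}\ast\beta(t(k))\,d\mu_x(k)\ \in E_x .
\]
This is smooth in $(x,\e)$ by (H2). Affine maps commute with averages, so the substitution $k=k'h$ and (H1) give
\[
h\ast\alpha(x)=\int_{s^{-1}(x)}(hk^{-1})\ast\beta(t(k))\,d\mu_x(k)=\alpha(y).
\]
This is a rearrangement of \eqref{eq:exact}, and Theorem \ref{thm:moser} applies.
\end{proof}

If $\rho$ has constant rank, it has a smooth right inverse on its image. The condition in Theorem \ref{thm:base} then says that the curves $\e\mapsto\phi_\e(x)$ run along the orbits of $\calG$, which is the criterion of \cite[Proposition 8.12]{Car}. That proposition is stated without a rank hypothesis. The next example shows that some hypothesis is needed; the transitive case is not affected.

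\begin{example}
Let $\calH$ be the unit groupoid $\Rr\tto\Rr$, which is proper, and let $\calG$ be the groupoid of the action $r\cdot z=e^rz$ of $\Rr$ on $\Rr$. Consider the deformation with base maps $\phi_\e(x)=x^4+\e^2x^2$. Each curve $\e\mapsto\phi_\e(x)$ stays in one of the orbits $\{0\}$ and $(0,\infty)$. A trivialization would give a smooth function $r(x,\e)$ with $e^{r(x,\e)}=1+\e^2/x^2$ for $x\neq0$. For every $\e\neq0$ this is unbounded as $x\to0$, so the deformation is not trivial on any interval.
\end{example}

\end{document}
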